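\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bcr}{\beta_{\rm cr}}


\begin{document}

\title{On the Dilute Bose Gas at the Threshold of Binding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb and Yngvason conjectured that the ground state energy per particle of a three-dimensional Bose gas is asymptotic to $4\pi a\rho$ at low density $\rho$ whenever the pair potential has positive scattering length $a$ and no $N$-body bound states. We disprove this conjecture. We construct two potentials, one with a hard core and one continuous and of finite range, that have $a>0$ and no bound states, not even at zero energy, and for which the energy per particle vanishes at all small densities. If only bound states of negative energy are excluded, the formula fails even for a smooth, compactly supported, superstable potential. All the examples are obtained by tuning the attraction to its critical strength.
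\end{abstract}

\section{Introduction}

We study $N$ bosons in $\R^3$ interacting through a radial pair potential $v$, which is bounded below and may equal $+\infty$ on a ball (a hard core). The Hamiltonian is
\[
H_N=T+V,\qquad T=-\sum_{i=1}^N\Delta_i,\qquad V=\sum_{i<l}v(x_{il}),\qquad x_{il}=x_i-x_l .
\]
Likewise, $U$ and $W$ will denote the sums over pairs of potentials $u$ and $w$. Operators and inequalities between them are understood in the sense of quadratic forms.

Let $E(N,L)$ be the ground state energy in a cube of side $L$ with Dirichlet boundary conditions. The energy per particle at density $\rho$ is
\[
e(\rho)=\limsup_{N\to\infty}N^{-1}E\big(N,(N/\rho)^{1/3}\big).
\]
Our upper bounds on $e(\rho)$ hold a fortiori for Neumann conditions. For the potentials that occur below, the scattering length $a=a(v)$ is given by
\begin{equation}\label{scat}
8\pi a=\inf\Big\{\int_{\R^3}\big(2|\nabla f|^2+vf^2\big)dx:\ f-1\in\dot H^1(\R^3)\Big\}.
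\end{equation}

For repulsive potentials, the low density behavior depends on $v$ only through $a$. The upper bound in the following theorem goes back to Dyson \cite{D}, and the lower bound is due to Lieb and Yngvason \cite{LY1,LY2}.

\begin{theorem}\label{known}
If $v\geq0$, $a>0$, and $v(x)=\mathcal{O}(|x|^{-3-\epsilon})$ at infinity for some $\epsilon>0$, then
\begin{equation}\label{LY}
\lim_{\rho\to0}\frac{e(\rho)}{4\pi a\rho}=1 .
\end{equation}
\end{theorem}

For nonnegative potentials of finite range the next term is now known as well; see \cite{FS,BBCOS} and the references there. Interactions between atoms, however, have an attractive part. The condition $a>0$ is then not sufficient for \eqref{LY}, since Baumgartner \cite{B} found potentials with $a>0$ and many-body bound states. Lieb and Yngvason conjectured that this is the only obstruction. In the words of \cite[Section 1]{LY2}, formula \eqref{LY} ``holds if $a>0$ and $v$ has no $N$-body bound states for any $N$''.

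The closest earlier results support the conjecture. Lee \cite{Lee} proved the lower bound for potentials with a small negative part. Yin \cite{Y} proved it for a class of potentials whose negative part is shallow or narrow, and proved the upper bound for finite range potentials with $a>0$.

\begin{remark}
The absence of bound states can be read as $H_N\geq0$ for all $N$, or it can be meant to exclude zero-energy states too. Both readings are covered by the stronger condition
\begin{equation}\label{nb}
\text{for each $N$ there is $c_N>0$ such that }\ H_N\geq c_NT\ \text{ on }L^2(\R^{3N}).
\end{equation}
After the center of mass is removed, \eqref{nb} rules out negative spectrum, zero eigenvalues and zero-energy resonances.
\end{remark}

We show that the conjecture is false, even under \eqref{nb}. The window of couplings in Theorem \ref{th3} is modeled on the work of Koralov and Pajor-Gyulai \cite{KP} on a polymer in an attractive potential, which builds on \cite{CKMV}. There, at the critical coupling, the principal eigenvalue of the Birman--Schwinger operator at length scale $L$ falls short of one by an amount of order $1/L$. When the coupling approaches its critical value at this rate, the principal eigenfunction changes the large scale limit, although nothing need be bound.

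Our examples are also critical. In the first two we build the potential one scale at a time, so that the many-body Birman--Schwinger eigenvalue stays below one at every stage and approaches one along states of positive density. In the third example, four particles have a zero-energy state at the critical coupling. We show that confining them to scale $r$ raises the eigenvalue by at most a small multiple of $r^{-4}$. This is integrable in $\R^3$, so larger groups do not bind, while the gas can lower its energy by forming four-particle molecules.

Several standard devices are also used: weak long-range attractions as in \cite{LP}, averaging over translated and rotated cells \cite{GS}, localization of many-body states \cite{Lew}, stability of positive definite potentials \cite{R}, partitions by balls of random radius \cite{CKR}, Agmon's weighted estimates \cite{A}, and Dyson's integration along rays in Voronoi cells \cite{D}.

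\section{The main results}

The first counterexample has a hard core and satisfies the decay assumption of Theorem \ref{known}.

\begin{theorem}\label{th1}
There is a radial potential $v$, equal to $+\infty$ on a ball around the origin and bounded outside it, with $v(x)=\mathcal{O}(|x|^{-19/6})$ at infinity, such that $a>0$, condition \eqref{nb} holds, and
\[
e(\rho)=0\qquad\text{for all }\ 0<\rho<1/64 .
\]
\end{theorem}

The tail is not needed. A repulsive potential can be turned into a counterexample by changing it in an arbitrarily small ball.

\begin{theorem}\label{th2}
Let $v_0\geq0$ be radial, continuous and compactly supported, with $v_0(0)>0$, and let $\epsilon>0$. There is a continuous radial potential $v$, equal to $v_0$ for $|x|\geq\epsilon$, such that $a(v)>0$, $|a(v)-a(v_0)|<\epsilon$, condition \eqref{nb} holds, and $e(\rho)=0$ for all $\rho>0$.
\end{theorem}

Recall that $v$ is superstable if $V\geq c\sum_\alpha n_\alpha^2-CN$ with $c>0$, where $n_\alpha$ are the occupation numbers of the cells of a cubic lattice.

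\begin{theorem}\label{th3}
There are radial nonnegative $v_1,v_2\in C_0^\infty(\R^3)$ with the following properties. For the potentials $v_1-\beta v_2$, the critical coupling
\[
\bcr=\sup\{\beta\geq0:\ H_N\geq0\text{ for all }N\}
\]
is positive and finite. At $\beta=\bcr$ the potential is superstable, its scattering length $a$ is positive, and $H_N\geq0$ for all $N$. If $\beta(\rho)\leq\bcr$ and $(\bcr-\beta(\rho))/\rho\to\chi$, then the corresponding energies satisfy
\[
\limsup_{\rho\to0}\frac{e_{\beta(\rho)}(\rho)}{4\pi a\rho}\leq\frac1{50}+C\chi,
\]
where $C$ depends only on $v_1,v_2$. In particular, \eqref{LY} fails at $\beta=\bcr$.
\end{theorem}

\begin{remark}
The potential of Theorem \ref{th1} is superstable but has infinite range. That of Theorem \ref{th2} is stable but not superstable. The critical potential of Theorem \ref{th3} has a four-body eigenfunction of energy zero. We do not decide whether finite range, superstability and \eqref{nb} can all occur in one counterexample.
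\end{remark}

Each theorem rests on one proposition, and we now state these. The letters $u$ and $w$ are defined anew in each construction.

For Theorem \ref{th1}, let $0<r_0<1$, and let $u$ equal $+\infty$ for $|x|<r_0$, one for $1\leq|x|\leq2$, and zero elsewhere. Given a multiple $L_1$ of three, put
\[
L_{j+1}=L_j^2,\qquad \delta_j=L_j^{-1/3}\quad(j\geq1),\qquad\delta_0=1 .
\]
A $j$-cube is a cube of side $L_j$ with any position and orientation. Let $\nu_j$ be the measure on $j$-cubes under which the center has distribution $L_j^{-3}dx$ and the orientation is uniform. Thus $\nu_j\{Q\ni x\}=1$. Define $\varphi_j(x-y)=L_j^{-3}\nu_j\{Q\ni x,y\}$. This function is radial, and
\begin{equation}\label{phi}
\int\varphi_j=1,\qquad 0\leq\varphi_j(x)\leq L_j^{-3}\one_{|x|\leq2L_j}\leq4L_j^{-1}|x|^{-2}.
\end{equation}

\begin{proposition}\label{p1}
For each sufficiently small $\eta>0$ there are $r_0$ and $C$ such that the following holds for all large $L_1$. There are numbers
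\[
0\leq b_j\leq\eta(\delta_{j-1}-\delta_j),\qquad 1-12L_j^{-1/2}\leq\kappa_j\leq1,
\]
for which the potentials $w_0=0$, $w_j=\kappa_jw_{j-1}+b_j\varphi_j$ satisfy, for all $j\geq1$:
\begin{enumerate}
\item (No binding) $W_j\leq(1-\delta_j)(T+U)$ for all $N$.
\item (Dense states) There is an integer $n_j'\geq L_j^3/64-CL_j^2$ such that, for each integer $q\geq L_j$, the Dirichlet ground state energy of $T+U-W_j$ for $q^3n_j'$ particles in a cube of side $qL_j$ is at most $C\delta_j(qL_j)^3$.
\end{enumerate}
\end{proposition}

For Theorem \ref{th2}, let $u\geq0$ be radial, continuous and compactly supported, with $u=0$ for $|x|\leq1$ and $u>0$ for $1<|x|\leq11$. The ball $|x|<1/2$ has lowest Dirichlet eigenvalue $\lambda=4\pi^2$, with normalized eigenfunction $\psi_0(x)=\sin(2\pi|x|)/(\sqrt\pi|x|)$. Let $\mu=\psi_0^2\,dx$ on this ball. Integration by parts gives
\[
\hat\mu(p)=\frac4p\int_0^{1/2}\frac{\sin^2(2\pi r)}{r}\sin(pr)\,dr=\frac{64\pi^2\cos(p/2)}{p^4}+\mathcal{O}(p^{-5}),
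\]
so the radial Fourier transform $\hat\mu$ has arbitrarily large zeros. For $0<p_1<p_2<\dots$ put
\begin{equation}\label{v2}
v=u+2\lambda\zeta h,\qquad h=\sum_{j\geq1}2^{-j}s_{p_j},\qquad s_p(x)=\frac{\sin(p|x|)}{p|x|},
\end{equation}
where $\zeta(x)=\min(1,(7-|x|)_+)$. The function $v$ is continuous.

\begin{proposition}\label{p2}
Let $v$ be given by \eqref{v2}.
\begin{enumerate}
\item (No binding) If each $p_j$ is large enough, depending on $u$ and on $p_1,\dots,p_{j-1}$, then \eqref{nb} holds.
\item (Dense states) If $\hat\mu(p_j)=0$ for all $j$, then the Dirichlet ground state energy $E_k$ of $k$ particles in a ball of diameter one satisfies $\limsup_{k\to\infty}E_k/k\leq0$.
\end{enumerate}
\end{proposition}

For Theorem \ref{th3}, fix radial $u,w\in C_0^\infty(\R^3)$ as follows. The function $u$ equals $(|x|-1)^2$ near the unit sphere, is positive at all points of $\{|x|<50\}$ off that sphere, and vanishes for $|x|\geq50$. The function $w$ takes values in $[0,1]$, equals one near the unit sphere, and vanishes for $|x|\geq2$. Consider
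\begin{equation}\label{v3}
v=\omega^2u-\beta\omega w,\qquad \beta_4=\sup\{\beta\geq0:\ H_4\geq0\}.
\end{equation}
We describe four points by their center of mass $z$ and relative coordinates $\xi\in\R^9$, with $|\xi|^2=\sum_i|x_i-z|^2$.

\begin{proposition}\label{p3}
For large $\omega$ we have $\bcr=\beta_4\in(0,1.38)$. At this coupling the potential \eqref{v3} is superstable and $a\geq48$. Moreover, there is $\psi\in H^1(\R^9)$ with
\[
\int\psi^2=1,\qquad\int\big(|\nabla\psi|^2+V\psi^2\big)=0,\qquad\int_{|\xi|>3}\psi^2\leq C\omega e^{-c\sqrt\omega},
\]
where $c,C>0$ do not depend on $\omega$.
\end{proposition}

\section{Proofs}

Wave functions are taken to be real and need not be symmetric. Indeed, replacing $\Psi$ by the square root of the average of $\Psi^2$ over permutations preserves the norm and the potential energy, and does not increase the kinetic energy. We quote two known results. The first is contained in \cite[Theorem 2.1]{LY2}, and the second is a special case of \cite[Theorem 3.1]{LNR}.

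\begin{lemma}\label{dyson}
If $v\geq0$ is radial and compactly supported, and $Y=4\pi\rho a^3/3<1$, then $e(\rho)\leq4\pi a\rho\,(1-Y^{1/3})^{-8}$.
\end{lemma}

\begin{lemma}\label{hartree}
Let $Q$ be a cube, let $A$ be a self-adjoint operator on $L^2(Q)$ that is bounded below and has compact resolvent, and let $u$ be bounded and even. The bosonic ground state energy of $\sum_{i\leq n}A_i+(n-1)^{-1}U$, divided by $n$, converges as $n\to\infty$ to
\[
\min_{\|\phi\|=1}\Big\{\langle\phi,A\phi\rangle+\frac12\iint u(x-y)|\phi(x)|^2|\phi(y)|^2dxdy\Big\}.
\]
\end{lemma}

We also need three elementary inequalities. Hardy's inequality in $\R^3$ gives
\begin{equation}\label{hardy}
\sum_{i<l}|x_{il}|^{-2}\leq2NT
\end{equation}
and, for $f-1\in\dot H^1(\R^3)$,
\begin{equation}\label{pert}
\int|g|f^2\leq2\|g\|_1+8\sup_x\big(|x|^2|g(x)|\big)\int|\nabla f|^2 .
\end{equation}
If $D\subset\R^3$ is a cube or a ball of diameter $s$, and $D'\subset D$ has volume at least one, then
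\begin{equation}\label{sob}
\int_Df^2\leq Cs^3\Big(\int_D|\nabla f|^2+\int_{D'}f^2\Big).
\end{equation}
To see this, let $\bar f$ be the mean of $f$ over $D$. Then $\|f-\bar f\|_6\leq C\|\nabla f\|_2$ with $C$ independent of $s$, and $|\bar f|\leq\|f\|_{L^2(D')}+\|f-\bar f\|_6$.

If $K$ is a Hamiltonian with a nonnegative pair potential, $K_Q$ denotes the form that retains only the kinetic energy of the particles in the cube $Q$ and the interactions among them. On $H^1(Q^n)$ this is the Neumann form. An inequality between $K_Q$ and a function of the particles in $Q$, once proved on $Q^n$ for all $n$, holds for wave functions on any larger region. For this, one splits the integral according to which particles lie in $Q$ and freezes the others.

We begin with the setting of Proposition \ref{p1}, and put $K=T+U$. For $n$ particles in a cube $Q$ of side $L$, let $P_Q=\binom n2L^{-3}$.

\begin{lemma}\label{low}
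There is $c_0>0$, independent of $r_0$, such that $K_Q\geq c_0P_Q$ whenever $n\leq L^3/64$.
\end{lemma}

\begin{proof}
Two particles in a cube of side $s\geq4$ have Neumann energy at least $cs^{-3}$. This follows from \eqref{sob} in the variable $x_1$, with $D'$ the part of the cube where $1\leq|x_{12}|\leq2$. Grouping particles into pairs, we see that $k$ particles have energy at least $c(k-1)/(2s^3)$.

For $n\geq2$, divide $Q$ into $m^3$ equal cubes, where $m=\lfloor(n/2)^{1/3}\rfloor$. Their side is at least four, and $n/16\leq m^3\leq n/2$. Summing over them gives $K_Q\geq c(n-m^3)m^3/(2L^3)\geq cn^2/(64L^3)$.
\end{proof}

\noindent{\it Proof of Proposition \ref{p1}}. Let $\eta<\min(c_0,1)$ and fix an integer $k\geq8640/\eta$. Choose $r_0$ so small that $k$ particles with hard core $r_0$ in a ball of diameter one have Dirichlet energy at most $40k$. This is possible because $4\pi^2<40$ and the sets $\{x_i=x_l\}$, having codimension three, have zero capacity. The constants below may depend on $r_0$, but not on $j$ or $L_1$.

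\smallskip
{\it Step 1: the recursion.} To each $j$-cube $Q$ we attach the pair kernels
\[
\tilde w_Q=\int_{Q'\subset Q}w_{Q'}\,d\nu_{j-1}(Q'),\qquad w_Q(x,y)=\tilde w_Q(x,y)+b_jL_j^{-3}\one_Q(x)\one_Q(y),
\]
with $\tilde w_Q=0$ for $j=1$. Their sums over pairs are $\widetilde W_Q$ and $W_Q=\widetilde W_Q+b_jP_Q$. The coefficient is
\begin{equation}\label{bj}
b_j=\min\frac{\langle\Psi,((1-\delta_j)K_Q-\widetilde W_Q)\Psi\rangle}{P_Q},
\end{equation}
where the minimum is over $n\geq2$ and normalized $\Psi$ in the form domain on $Q^n$. It is the same for all $j$-cubes. The hard core allows only finitely many $n$, so it is attained at some $n_j$ and $\Psi_j$. By construction,
\begin{equation}\label{BS}
W_Q\leq(1-\delta_j)K_Q,
\end{equation}
with equality at $\Psi_j$. In other words, the principal Birman--Schwinger eigenvalue at scale $L_j$ is exactly $1-L_j^{-1/3}$.

Integrating \eqref{BS} at level $j-1$ over $Q'\subset Q$ gives $\widetilde W_Q\leq(1-\delta_{j-1})K_Q$, which is also true for $j=1$. Hence $b_j\geq0$ and
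\begin{equation}\label{mj}
\langle\Psi_j,K_Q\Psi_j\rangle\leq m_j\binom{n_j}2L_j^{-3},\qquad\text{where }\ m_j=\frac{b_j}{\delta_{j-1}-\delta_j}.
\end{equation}

Put $w_j(x-y)=\int w_Q(x,y)\,d\nu_j(Q)$. By Fubini's theorem, $w_j=\kappa_jw_{j-1}+b_j\varphi_j$. Here $\kappa_1=1$, and for $j\geq2$ the number $\kappa_j$ is the $\nu_j$-measure of the set of cubes containing a given $(j-1)$-cube. Thus
\[
1\geq\kappa_j\geq(1-4L_{j-1}/L_j)^3\geq1-12L_j^{-1/2}.
\]
Integrating \eqref{BS} over all $Q$ proves the first statement. It remains to prove the second statement and the bound $m_j\leq\eta$. We do this by induction.

\smallskip
{\it Step 2: the first scale.} Divide a $1$-cube into cubes of side three, and put $k$ particles in a ball of diameter one at the center of each. Different balls do not interact through $u$. This state has $n=kL_1^3/27$ particles and energy at most $40n$, while $P_Q\geq nk/108$. Therefore $m_1\leq4320/k\leq\eta/2$.

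\smallskip
{\it Step 3: filling space with copies of $\Psi_j$.} Suppose that $m_i\leq\eta$ for $i\leq j$. Write $L=L_j$ and $P=\binom{n_j}2L^{-3}$. Since $m_j<c_0$, Lemma \ref{low} and \eqref{mj} force
\[
n_j>L^3/64 .
\]
Together with the hard core, this gives $cL^3\leq P\leq CL^3$. Also $\sum_{i\leq j}b_i\leq\eta$, so by \eqref{phi} every configuration allowed by the hard core satisfies
\begin{equation}\label{field}
\sup_x\sum_lw_i(x-x_l)\leq C,\qquad i\leq j .
\end{equation}

Let $0\leq\vartheta\leq1$ be a smooth function on $Q$ with $|\Delta\vartheta|\leq C$, equal to zero within distance one of $\partial Q$ and to one at distance more than two. Write $\vartheta_i=\vartheta(x_i)$. For $S\subset\{1,\dots,n_j\}$, regard
\[
\Psi_j\prod_{i\in S}\vartheta_i\prod_{i\notin S}(1-\vartheta_i^2)^{1/2}
\]
as a wave function of the particles in $S$, with the others frozen. It satisfies Dirichlet conditions. It vanishes unless $|S|\geq n_j-CL^2$, because the boundary layer holds at most $CL^2$ particles.

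Now sum over $S$ and integrate over the frozen variables. The squared norms add up to one, and each pair potential gets multiplied by $\vartheta_i^2\vartheta_l^2$. The kinetic energies add up to
\[
\sum_i\|\nabla_i(\vartheta_i\Psi_j)\|^2=\sum_i\int\big(\vartheta_i^2|\nabla_i\Psi_j|^2-\vartheta_i(\Delta\vartheta)(x_i)\Psi_j^2\big)\leq\|\nabla\Psi_j\|^2+CL^2 .
\]
We use \eqref{field}, the bound on $\kappa_j$, and $\tilde w_Q(x,y)\leq w_{j-1}(x-y)$. It follows that one of these wave functions, after normalization, is a state $\Phi$ of $n_j'\in[n_j-CL^2,n_j]$ particles with
\begin{align}
\langle\Phi,(K-\kappa_jW_{j-1})\Phi\rangle&\leq\langle\Psi_j,(K_Q-\widetilde W_Q)\Psi_j\rangle+CL^{5/2}\nonumber\\
&\leq(\delta_jm_j+b_j)P+CL^{5/2}.\label{Phi}
\end{align}
The second line follows from \eqref{bj} and \eqref{mj}.

Tile a cube $\Lambda$ of side $qL$ by $q^3$ copies of $Q$, and let $\Phi_q$ be the product of the corresponding copies of $\Phi$. It has $N=q^3n_j'$ particles. Different copies do not interact through $u$, and their attraction through $w_{j-1}$ only lowers the energy. Let $n(Q')$ be the number of particles in a $j$-cube $Q'$. Then $\int n\,d\nu_j=N$, and the cubes meeting $\Lambda$ have measure at most $(q+2)^3$. By the Cauchy--Schwarz inequality,
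\begin{align*}
\sum_{i<l}\varphi_j(x_{il})=\frac1{2L^3}\int(n^2-n)\,d\nu_j&\geq\frac1{2L^3}\Big(\frac{N^2}{(q+2)^3}-N\Big)\\
&\geq q^3P\Big(1-\frac Cq-\frac CL\Big).
\end{align*}
This cancels the term $b_jP$ in \eqref{Phi}. For $q\geq L$ we obtain
\begin{equation}\label{tile}
\langle\Phi_q,(K-W_j)\Phi_q\rangle\leq q^3P\,\big(\delta_jm_j+CL^{-1/2}\big),
\end{equation}
which is the second statement at level $j$.

\smallskip
{\it Step 4: the next scale.} Take $q=L$, so that $\Lambda$ is a $(j+1)$-cube. If $x\in\Lambda$ is farther than $2L$ from $\partial\Lambda$, then $\tilde w_\Lambda(x,y)=w_j(x-y)$. Hence $\widetilde W_\Lambda\geq W_j-Cq^2L^3$ by \eqref{field}. Moreover, $P_\Lambda\geq q^3P(1-C/L)$. Using $\Phi_q$ as a trial function in \eqref{bj}, we get from \eqref{tile} that $b_{j+1}\leq\delta_jm_j+CL^{-1/2}$. Since $\delta_{j+1}=\delta_j^2$ and $\delta_j=L^{-1/3}$, this means
\[
m_{j+1}\leq m_j+CL_j^{-1/6}.
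\]
If $L_1$ is so large that $C\sum_iL_i^{-1/6}\leq\eta/2$, these inequalities and Step 2 give $m_{j+1}\leq\eta$. \qed

\medskip
We pass to the setting of Proposition \ref{p2}. Now put $K=T+\frac12U$ and
\[
t_i=\sum_{l\neq i,\ |x_{il}|\leq6}\frac1{|x_{il}|},\qquad g_j(t)=\lambda\sum_{m=1}^j2^{-m}\min\Big(1,\frac{2t}{p_m}\Big),\qquad0\leq j\leq\infty .
\]

\begin{lemma}\label{point}
If $p_1$ is large enough, then $V\geq\frac12U-\sum_ig_\infty(t_i)$ for every configuration of distinct points.
\end{lemma}

\begin{proof}
We first divide the points into groups of diameter at most six so that
\begin{equation}\label{cut}
{\sum}'|x_{il}|^{-1}\leq CU,
\end{equation}
where the sum is over pairs at distance at most seven that lie in different groups.

The groups are removed one at a time. Choose $z$ so that the closed ball $B(z,1/2)$ contains the largest possible number $n$ of the remaining points. Then $B(z,3)$ contains at most $Cn$ of them. Let $m$ be the number of remaining points with $2\leq|x-z|\leq10$. The next group consists of the remaining points in $B(z,s)$, for some $s\in[2,3]$.

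If $s$ is uniformly distributed, a given pair is separated with probability at most $|x_{il}|$. At most $Cnm$ pairs at distance at most seven can be separated at all. So for some $s$ this step contributes at most $Cnm$ to the left side of \eqref{cut}. On the other hand, there are $nm$ pairs with one point in $B(z,1/2)$ and the other in the shell, and each contributes at least $\min_{3/2\leq|x|\leq11}u>0$ to $U$. These pairs lose a point at this step and are not used again. This proves \eqref{cut}.

Since $|h(x)|\leq1/(p_1|x|)$, pairs from different groups contribute at least $-CU/p_1\geq-U/2$ to the sum of $2\lambda\zeta h$.

Within a group $\mathcal C$ we have $\zeta=1$. Given $p$, let $\mathcal C'=\{i\in\mathcal C:2t_i\geq p\}$. The function $s_p$ is the Fourier transform of the uniform probability measure on a sphere, so it is positive definite. Hence $2\sum s_p(x_{il})\geq-|\mathcal C'|$, where the sum is over pairs in $\mathcal C'$. For the other pairs in $\mathcal C$ we use $|s_p(x)|\leq1/(p|x|)$. Together these give
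\[
2\sum_{i<l,\ i,l\in\mathcal C}s_p(x_{il})\geq-\sum_{i\in\mathcal C}\min(1,2t_i/p).
\]
Take $p=p_j$, multiply by $\lambda2^{-j}$, and sum over $j$ and $\mathcal C$.
\end{proof}

In this part, cubes are parallel to the axes. We write $Q_\ell$ for the set of points of $Q$ at distance more than $\ell$ from $\partial Q$.

\begin{lemma}\label{high}
Let $0<B<\theta\lambda$, let $\ell$ be large enough depending on $B$ and $\theta$, and let the side of $Q$ be an even integer. Then for all sufficiently large $n$,
\[
B\sum_i\one_{Q_\ell}(x_i)\leq\theta K_Q\qquad\text{on }H^1(Q^n).
\]
\end{lemma}

\begin{proof}
Let $J(\phi)=\iint u(x-y)\phi(x)^2\phi(y)^2dxdy$, and suppose that $\phi\in H^1(Q)$, $\|\phi\|=1$, $J(\phi)=0$. No two points of the support of $\phi^2dx$ are at a distance in $(1,11)$. So the support consists of pieces of diameter at most one, at distance at least eleven from each other. By the isodiametric inequality, the volume of each piece is at most that of the ball of diameter one.

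In particular, $\phi$ vanishes on more than half of every subcube of side two, and the Poincar\'e inequality gives $\|\phi\|\leq C\|\nabla\phi\|$ with an absolute constant. Put $\vartheta(x)=\min(1,{\rm dist}(x,\partial Q)/\ell)$. The Faber--Krahn inequality, applied to each piece of $\vartheta\phi$, yields
\[
\lambda\int_{Q_\ell}\phi^2\leq\|\nabla(\vartheta\phi)\|^2\leq(1+C/\ell)^2\|\nabla\phi\|^2 .
\]
Let $A=-\theta\Delta-B\one_{Q_\ell}$ with Neumann conditions. If $B(1+C/\ell)^2<\theta\lambda$, we conclude that $\langle\phi,A\phi\rangle>0$ for all such $\phi$.

It follows that for some $\kappa>0$ the minimum of $\langle\phi,A\phi\rangle+\frac\kappa2J(\phi)$ over all normalized $\phi$ is positive. Otherwise the minimizers would be bounded in $H^1(Q)$ as $\kappa\to\infty$. A subsequence would converge weakly in $H^1$ and strongly in $L^2$ to a normalized $\phi$ with $J(\phi)=0$ and $\langle\phi,A\phi\rangle\leq0$, which is impossible.

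By Lemma \ref{hartree}, $\sum_iA_i+\kappa(n-1)^{-1}U\geq0$ for large $n$. This proves the lemma, since $\kappa/(n-1)\leq\theta/2$ for large $n$.
\end{proof}

\noindent{\it Proof of Proposition \ref{p2}}. We show by induction that, if the $p_j$ grow fast enough, there are $\theta_j<1$ and $\ell_j\geq6$ such that
\begin{equation}\label{adm}
\sum_{i:\ x_i\in\Lambda_{\ell_j}}g_j(t_i)\leq\theta_jK_\Lambda
\end{equation}
for every cube $\Lambda$ and any number of particles. Since $\ell_j\geq6$, the left side involves only the particles in $\Lambda$. For $j=0$ take $\theta_0=0$ and $\ell_0=6$.

Assume \eqref{adm} for $j-1$. Whatever $p_j$ is, we have $g_j\leq B:=\lambda(1-2^{-j})$. Choose $\theta<1$ larger than both $\theta_{j-1}$ and $B/\lambda$, and choose $\ell\geq\ell_{j-1}$ as in Lemma \ref{high}. Then choose an even integer $L>2\ell$ so large that $\theta_j:=\theta(1-2\ell/L)^{-3}<1$. We claim that for large $p_j$, cubes $Q$ of side $L$ satisfy
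\begin{equation}\label{adm2}
\sum_{i:\ x_i\in Q_\ell}g_j(t_i)\leq\theta K_Q
\end{equation}
for every particle number $n$.

For $n\leq1$ the left side is zero. For $n\geq M$, with $M$ independent of $p_j$, the claim follows from Lemma \ref{high}. For $2\leq n<M$ the lowest eigenvalue of $K_Q$ is positive, so $K_Q$ controls the $H^1(Q^n)$ norm, and $\sum_it_i\leq C_{L,M}K_Q$ by the Sobolev inequality. Since $g_j(t)\leq g_{j-1}(t)+2\lambda t/p_j$ and $\theta_{j-1}<\theta$, the claim holds for these $n$ too once $p_j$ is large.

Integrating \eqref{adm2} over the translates of $Q$ contained in $\Lambda$ gives \eqref{adm} with $\ell_j=L$. Letting $\Lambda$ increase to $\R^3$, we get $\sum_ig_j(t_i)\leq\theta_jK$.

We require in addition that $48\lambda j/p_{j+1}\leq(1-\theta_j)/2$ for each $j$. We have $g_\infty(t)\leq g_j(t)+2\lambda t/p_{j+1}$, and $\sum_it_i\leq24NT$ by \eqref{hardy}. Taking $j=N$ and using Lemma \ref{point}, we obtain
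\[
H_N\geq(1-\theta_N)K-\frac{48\lambda N}{p_{N+1}}\,T\geq\frac{1-\theta_N}2\,T .
\]
This proves the first statement.

For the second, let $x_1,\dots,x_k$ be independent with distribution $\mu$, and put
\[
Z=\frac1k\sum_{i,l=1}^kh(x_{il}).
\]
All distances are at most one, so $V=\lambda k(Z-1)$. The function $h$ is the Fourier transform of a probability measure $\sigma$ carried by the spheres of radii $p_j$. Thus $Z=\|k^{-1/2}\sum_iF(x_i)\|^2$, where $F(x)\in L^2(\sigma)$ is the plane wave $p\mapsto e^{{\rm i}p\cdot x}$. The vectors $F(x_i)$ are bounded, and they have mean zero because $\hat\mu(p_j)=0$.

By the central limit theorem in a separable Hilbert space, their normalized sum converges in law to a centered Gaussian vector. Such a vector lies in any ball around the origin with positive probability. Hence for each $\eta>0$ there is $\gamma>0$ with ${\rm P}(Z<\eta)\geq\gamma$ for all large $k$.

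Let $h_m$ be the sum of the first $m$ terms of $h$, and define $Z_m$ from $h_m$ as $Z$ was defined from $h$. Then $0\leq Z_m\leq Z$. Since $s_{p_j}*\mu=0$, and therefore also $\nabla h_m*\mu=0$, independence gives
\[
{\rm E}(Z-Z_m)=2^{-m},\qquad{\rm E}\sum_i|\nabla_iZ_m|^2\leq4\|\nabla h_m\|_\infty^2 .
\]
Take $\Psi=G\prod_i\psi_0(x_i)$ with $G=\min(1,(2-Z_m/\eta)_+)$. For large $k$ we have $\|\Psi\|^2={\rm E}G^2\geq\gamma$. Also $\|\nabla\Psi\|^2=\lambda k\,{\rm E}G^2+{\rm E}|\nabla G|^2$. Therefore
\[
\frac{E_k}k\leq\frac{\lambda\,{\rm E}(G^2Z)+k^{-1}{\rm E}|\nabla G|^2}{{\rm E}G^2}\leq2\lambda\eta+\frac{\lambda2^{-m}}\gamma+\frac{4\|\nabla h_m\|_\infty^2}{k\gamma\eta^2}.
\]
Let $k\to\infty$, then $m\to\infty$, and then $\eta\to0$. \qed

\medskip
We turn to the potential \eqref{v3}. Here $\omega$ is large, and the constants $c,C$ are independent of $\omega$ and $N$.

For $k=2,3,4$ points, let $y$ be the vector with the $\binom k2$ entries $|x_{il}|-1$. The Gram matrix of the gradients of these entries is $G_k+\mathcal{O}(|y|)$. The matrix $G_k$ has entries $2$ on the diagonal, $1/2$ for two pairs that share a point, and $0$ for disjoint pairs. Its eigenvalues are
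\[
2\quad(k=2),\qquad 3,\tfrac32,\tfrac32\quad(k=3),\qquad4,2,2,2,1,1\quad(k=4).
\]
The function $\sigma_k=\frac12\,y\cdot G_k^{-1/2}y$ therefore satisfies
\begin{equation}\label{harm}
|\nabla\sigma_k|^2=|y|^2+\mathcal{O}(|y|^3),\qquad\Delta\sigma_k=\binom k2\alpha_k+\mathcal{O}(|y|),
\end{equation}
where $\alpha_k={\rm tr}\,G_k^{1/2}/\binom k2$. Explicitly,
\[
\alpha_2=\sqrt2,\qquad\alpha_3=\frac{\sqrt3+\sqrt6}3=1.393\ldots,\qquad\alpha_4=\frac{4+3\sqrt2}6=1.373\ldots
\]

Use $e^{-\omega\sigma_4}$, cut off to a small neighborhood of the compact manifold $\{y=0\}\subset\R^9$, as a four-body trial function. By \eqref{harm} and Laplace's method, its normalized energy is $6\omega(\alpha_4-\beta)+\mathcal{O}(\sqrt\omega)$. Thus $\beta_4<1.38$, while $\beta_4>0$ by \eqref{hardy}. From now on $\beta=\beta_4$, so that $H_4\geq0$.

Join two points of a configuration if their distance is less than three, and call the connected components clusters. The next lemma rewrites the energy so that only compact clusters of four points can contribute negatively.

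\begin{lemma}\label{vf}
For each $N$ there is a bounded, Lipschitz, translation invariant vector field $X=(X_1,\dots,X_N)$ on $\R^{3N}$ with the following properties. Its components on a cluster depend only on that cluster, add up to zero, and vanish if all distances in the cluster are at least two. With $\widetilde V=V+{\rm div}X-|X|^2$, we have
\begin{equation}\label{gs}
\langle\Psi,H_N\Psi\rangle=\int\big(|\nabla\Psi+X\Psi|^2+\widetilde V\Psi^2\big).
\end{equation}
Almost everywhere, $\widetilde V$ is the sum of its values $\widetilde V(\mathcal C)$ on the separate clusters and of the terms $\omega^2u(x_{il})$ between different clusters. A single point has $\widetilde V(\mathcal C)=0$. A cluster of four points with $|\xi|\leq2$ has $\widetilde V(\mathcal C)\geq-9\omega$. All other clusters have $\widetilde V(\mathcal C)\geq c\omega$.
\end{lemma}

\begin{proof}
Put $t=0.995$. By \eqref{harm}, we can fix a small $\eta>0$ such that for $k=2,3$ and $|y|\leq2\eta$,
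\[
U=|y|^2,\qquad t|\nabla\sigma_k|^2\leq|y|^2,\qquad t\Delta\sigma_k\geq1.385\binom k2 .
\]
For a set $S$ of two or three particles, let $d_S$ be its distance to the other particles, and put
\[
\zeta_S=\min\big(1,(2-|y_S|/\eta)_+\big)\min\big(1,(d_S-2)_+\big),\qquad X=t\omega\sum_S\zeta_S\nabla\sigma_{|S|}(x_S).
\]
The sets with $\zeta_S\neq0$ are disjoint. The structural properties of $X$ and $\widetilde V$ follow from the definition, and \eqref{gs} is an integration by parts. On each cluster, $|X|^2\leq t\omega^2U$ and $|{\rm div}X|\leq C\omega|\mathcal C|$.

Suppose first that $2\leq|\mathcal C|\leq4$ and $|y_{\mathcal C}|<\eta$. If $|\mathcal C|\leq3$, then $\zeta_{\mathcal C}=1$ and $\widetilde V(\mathcal C)\geq(1.385-1.38)\omega$. If $|\mathcal C|=4$, then $|\xi|^2$ is close to $3/2$, $X=0$, and $\widetilde V(\mathcal C)\geq-6\beta\omega\geq-9\omega$.

For every other cluster with at least two points we use
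\[
\widetilde V(\mathcal C)\geq(1-t)\omega^2U-C\omega(W+|\mathcal C|),
\]
so it suffices to show that $W+|\mathcal C|\leq CU$. Divide space into cubic cells of diameter $1/2$, with occupation numbers $n_\alpha$. For any configuration,
\begin{equation}\label{cells}
W+\sum_\alpha n_\alpha\leq C\sum_\alpha n_\alpha^2,\qquad\sum_\alpha n_\alpha^2\leq CU+\#\{\alpha:n_\alpha\geq1\}.
\end{equation}
Call a pair bad if its distance is less than three and differs from one by at least a small fixed $\eta'$. A bad pair contributes at least $c$ to $U$. In a connected set without bad pairs, two neighbors of a point are joined to each other, so all distances are within $\eta'$ of one. For small $\eta'$ this is impossible for five points in $\R^3$, and for at most four points it implies $|y|<\eta$.

Each point of $\mathcal C$ lies in a connected subset with $\min(5,|\mathcal C|)$ points, and so is within distance twelve of a bad pair. Hence the number of occupied cells is at most $CU$, and \eqref{cells} completes the proof.
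\end{proof}

Now consider four particles. Let $B_r=\{|\xi|<r\}\subset\R^9$, and put
\[
I(f)=|\nabla f+Xf|^2+(\widetilde V+10\omega\one_{B_2})f^2,\qquad\mathcal I(f)=\int_{\R^9}I(f).
\]
The four-body energy of $f$ is $\mathcal I(f)-10\omega\int_{B_2}f^2$. Let $d$ be the smallest distance between the four points, and let $\varsigma=\min(1,(d-2)_+)$. By Lemma \ref{vf}, the potential term in $I$ is at least $c\omega\one_{d\leq49}f^2$, and $X=0$ where $\varsigma\neq0$. Also $|\nabla(\varsigma f)|^2\leq\frac54\varsigma^2|\nabla f|^2+C\one_{d\leq3}f^2$. With a smaller $c$, we get
\begin{equation}\label{coer}
I(f)\geq\tfrac45|\nabla(\varsigma f)|^2+c\omega\one_{d\leq49}f^2 .
\end{equation}
The constant in Hardy's inequality in $\R^9$ is $49/4$. Decreasing $c$ again, we obtain
\begin{equation}\label{weight}
\mathcal I(f)\geq\int p(|\xi|)f^2,\qquad p(r)=\begin{cases}c\omega,&r\leq3,\\9r^{-2},&r>3.\end{cases}
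\end{equation}

For fixed $\omega$, the form $\mathcal I(f)$ is equivalent to $\|\nabla f\|^2$ on $\dot H^1(\R^9)$. The upper bound follows from Hardy's inequality in the variables $x_{il}$. The lower bound follows from $|\nabla f|^2\leq2|\nabla f+Xf|^2+2|X|^2f^2$ and \eqref{coer}.

By compactness, the Birman--Schwinger quotient $10\omega\int_{B_2}f^2/\mathcal I(f)$ attains its maximum at some $\psi\in\dot H^1(\R^9)$. The maximum is at most one because $H_4\geq0$. If it were less than one, \eqref{coer} would show that $H_4$ dominates a positive multiple of $W$, contrary to the definition of $\beta_4$. Writing $\mathcal I(\cdot,\cdot)$ for the associated bilinear form, we conclude that
\begin{equation}\label{crit}
10\omega\int_{B_2}f^2\leq\mathcal I(f),\qquad\mathcal I(\psi,f)=10\omega\int_{B_2}\psi f,\qquad f\in\dot H^1(\R^9).
\end{equation}
Part b) of the next lemma plays the role of the eigenvalue expansion used in \cite{KP}.

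\begin{lemma}\label{shift}
Let $\tau=Ce^{-c\sqrt\omega}$ with suitable constants.
\begin{enumerate}
\item[a)] If $g\in\dot H^1(\R^9)$ and $\mathcal I(g,\cdot)=\langle h,\cdot\rangle$ for some $h\in L^2(B_2)$, then
\[
\int_{|\xi|>3}\big(|\xi|^5I(g)+|\xi|^3g^2\big)\leq\tau\,\mathcal I(g).
\]
\item[b)] For $r\geq10$ and $f\in H^1(B_r)$,
\[
10\omega\int_{B_2}f^2\leq(1+C\tau r^{-4})\int_{B_r}I(f).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $m$ be the continuous radial function that equals one on $B_2$, satisfies $m'=\frac56\sqrt p\,m$ for $2<|\xi|<R$, and is constant for $|\xi|>R$. Then $\mathcal I(g,m^2g)=\langle h,g\rangle=\mathcal I(g)$. By \eqref{weight},
\[
\mathcal I(mg)=\mathcal I(g,m^2g)+\int|\nabla m|^2g^2\leq\mathcal I(g)+\tfrac{25}{36}\,\mathcal I(mg).
\]
Since $m^2I(g)\leq2I(mg)+2|\nabla m|^2g^2$, it follows that $\int m^2(I(g)+pg^2)\leq C\mathcal I(g)$. As $R\to\infty$, the weight $m^2$ increases on $\{|\xi|>3\}$ to $e^{c'\sqrt\omega}(|\xi|/3)^5$ with $c'>0$. This proves a).

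b) Let $A=B_r\setminus B_{r/2}$. We first check that
\begin{equation}\label{ann}
\int_Af^2\leq Cr^3\int_AI(f).
\end{equation}
Use orthogonal coordinates $\xi=(\xi_1,\xi')\in\R^3\times\R^6$ with $\xi_1=x_{12}/\sqrt2$, and put
\[
A'=\{|\xi_1|<r/4,\ 0.6r<|\xi'|<0.9r\}\subset A .
\]
The function $F=\varsigma f$ vanishes for $|\xi_1|\leq1$. So \eqref{sob} in the variable $\xi_1$ gives $\int_{A'}F^2\leq Cr^3\int_{A'}|\nabla F|^2$. The Poincar\'e inequality and scaling give $\int_AF^2\leq C\int_{A'}F^2+Cr^2\int_A|\nabla F|^2$. Since $f^2\leq F^2+\one_{d\leq3}f^2$, inequality \eqref{ann} now follows from \eqref{coer}.

Put $h=f\one_{B_2}$, and let $g\in\dot H^1(\R^9)$ solve $\mathcal I(g,\cdot)=\langle h,\cdot\rangle$. By \eqref{crit}, $\mathcal I(g)\leq\|h\|^2/(10\omega)$. Let $\vartheta=\min(1,(2-2|\xi|/r)_+)$. By a) and \eqref{ann},
\[
\int_AI(g)\leq32\tau r^{-5}\mathcal I(g),\qquad\int_AI(\vartheta f)\leq2\int_AI(f)+\frac8{r^2}\int_Af^2\leq Cr\int_AI(f).
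\]
We apply the Cauchy--Schwarz inequality separately on $B_{r/2}$ and on $A$:
\begin{align*}
\|h\|^2=\mathcal I(g,\vartheta f)&\leq\mathcal I(g)^{1/2}\Big[\Big(\int_{B_{r/2}}I(f)\Big)^{1/2}+\Big(C\tau r^{-4}\int_AI(f)\Big)^{1/2}\Big]\\
&\leq\frac{\|h\|}{\sqrt{10\omega}}\,(1+C\tau r^{-4})^{1/2}\Big(\int_{B_r}I(f)\Big)^{1/2}.
\end{align*}
This is b).
\end{proof}

\noindent{\it Proof of Proposition \ref{p3}}. By \eqref{crit}, the function $\psi$ has energy zero, and Lemma \ref{shift} a) gives $\int_{|\xi|>3}\psi^2\leq10\omega\tau\int_{B_2}\psi^2$. So $\psi\in L^2$, and after normalization it has the stated properties. Superstability follows from \eqref{cells}, since at most $N$ cells are occupied and $\omega$ is large.

Lemma \ref{vf} for two particles bounds the functional in \eqref{scat} from below by
\[
\int_{|x|>2}\big(2|\nabla f|^2+c\omega\one_{|x|\leq49}f^2\big).
\]
As $\omega\to\infty$, the infimum of this expression tends to the hard sphere value $8\pi\cdot49$. Hence $a\geq48$.

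It remains to show that $H_N\geq0$ at $\beta=\beta_4$. We know this for $N=4$, and for $N\leq3$ it follows from Lemma \ref{vf}. Let $N\geq5$. For a set $S$ of four particles, with center $z_S$ and relative coordinates $\xi_S$, put $r_S=\min_{l\notin S}|x_l-z_S|$. Call $S$ isolated if
\[
r_S\geq40\qquad\text{and}\qquad|\xi_S|\leq r_S/4 .
\]
The points of an isolated set are within $r_S/2$ of each other and at least $3r_S/4$ away from all other points. So distinct isolated sets are disjoint.

Divide the configuration into blocks, namely the isolated sets and the clusters of the remaining points. The integrand in \eqref{gs} is the sum of the corresponding expressions for the blocks and of the terms $\omega^2u(x_{il})\Psi^2$ between blocks. By Lemma \ref{vf}, a block that is not isolated can contribute negatively only if it has four points and $|\xi_S|\leq2$. It then has $r_S<40$ and contributes at least $-9\omega\Psi^2$.

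Every block of four points with $|\xi_S|\leq2$ and $r_S\leq41$ takes part in a pair that joins it to another block and has distance in $[3,43]$. Each such pair belongs to only two blocks. The terms between blocks therefore supply at least $c\omega^2\Psi^2\geq(9\omega+1)\Psi^2$ to every block of this kind. Separating the center of mass of each isolated set, we obtain
\begin{align*}
\langle\Psi,H_N\Psi\rangle\geq\sum_S\int_{S\ {\rm isolated}}\Big(&|\nabla_{\xi_S}\Psi+X(\xi_S)\Psi|^2+\widetilde V(\xi_S)\Psi^2\\
&+\tfrac14|\nabla_{z_S}\Psi|^2+\one_{|\xi_S|\leq2,\ r_S\leq41}\Psi^2\Big).
\end{align*}

When $z_S$ and the other particles are fixed, $\xi_S$ ranges over a ball of radius $r_S/4\geq10$. By Lemma \ref{shift} b), the integral of the first two terms over this ball is at least $-C\omega\tau r_S^{-4}\int_{B_2}\Psi^2d\xi_S$. Consequently,
\begin{equation}\label{last}
\langle\Psi,H_N\Psi\rangle\geq\sum_S\int_{|\xi_S|\leq2,\ r_S\geq40}\Big(\tfrac14|\nabla_{z_S}\Psi|^2+\big(\one_{r_S\leq41}-C\omega\tau r_S^{-4}\big)\Psi^2\Big).
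\end{equation}

Now fix $\xi_S$ and the other particles, and split the $z_S$ integral into the Voronoi cells of those particles. Each cell is convex, and $r_S$ is the distance to the particle that defines it. Along each ray from that particle we use
\[
\int_{40}^Rr^{-4}F^2\,r^2dr\leq C\int_{40}^R\big(F'^2+\one_{r\leq41}F^2\big)r^2dr,\qquad40\leq R\leq\infty .
\]
For $R\leq41$ this is obvious. For $R>41$ the right side controls $\sup F^2$, because $r^{-2}$ is integrable on $[40,\infty)$, and $\sup F^2$ controls the left side for the same reason. Since $\omega\tau\to0$, every term of \eqref{last} is nonnegative for large $\omega$, uniformly in $N$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{th1}}. Let $a_0>0$ be the scattering length of $\one_{1\leq|x|\leq2}$. Apply Proposition \ref{p1} with $\eta<\min(1,2\pi a_0)$ and large $L_1$. Put
\[
\bar\kappa_j=\prod_{i>j}\kappa_i\geq1-C/L_j,\qquad w=\sum_{j\geq1}\bar\kappa_jb_j\varphi_j,\qquad v=u-w .
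\]
Since $\sum b_j\leq\eta$, we see from \eqref{phi} that $\int w\leq\eta$, $w\leq4L_1^{-1}|x|^{-2}$, and
\begin{equation}\label{sand}
\bar\kappa_jw_j\leq w\leq w_j+4L_{j+1}^{-1}|x|^{-2}.
\end{equation}
For $j\geq2$ we have $b_j\leq\delta_{j-1}=L_j^{-1/6}$. Hence, for $|x|>2L_1$,
\[
w(x)\leq\sum_{j:\ 2L_j\geq|x|}L_j^{-19/6}\leq C|x|^{-19/6}.
\]

By \eqref{pert}, $\int wf^2\leq2\eta+\int|\nabla f|^2$ for the functions in \eqref{scat}. So $8\pi a\geq4\pi a_0-2\eta>0$. By \eqref{sand}, \eqref{hardy} and the first statement of the proposition,
\[
H_N\geq\big(L_j^{-1/3}-8NL_j^{-2}\big)T\qquad\text{for every }j .
\]
Taking $j$ large proves \eqref{nb}. In particular, $e(\rho)\geq0$.

Let $\rho<1/64$, and take $j$ so large that $n_j'/L_j^3>\rho$. For large $N$ put $q=\lfloor(N/n_j')^{1/3}\rfloor$, and place the state from the second statement of the proposition in a corner of the cube of volume $N/\rho$. By \eqref{sand} and \eqref{field}, its energy for the potential $v$ is at most $C\delta_jN$. There remain $\mathcal{O}(N^{2/3})$ particles and a free slab with volume of order $N$. We put these particles in well separated unit balls, at a bounded cost each. Thus $e(\rho)\leq C\delta_j$ for all large $j$, and $e(\rho)=0$. \qed

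\medskip
\noindent{\it Proof of Theorem \ref{th2}}. Choose $d<\epsilon/7$ so small that $v_0>0$ for $|x|\leq11d$, and let
\[
u(x)=v_0(x)\min\big(1,(|x|/d-1)_+\big).
\]
By \eqref{pert}, $a(u)\to a(v_0)>0$ as $d\to0$. Fix $d$ with $|a(u)-a(v_0)|<\epsilon/2$ and take it as the unit of length. Then $u$ is as in Proposition \ref{p2}.

Define $v$ by \eqref{v2}, with the $p_j$ a rapidly increasing sequence of zeros of $\hat\mu$. Then \eqref{nb} holds. We have $|v-u|\leq2\lambda\one_{|x|\leq7}/(p_1|x|)$. So $v$ agrees with $v_0$ outside the required ball, and by \eqref{pert}, $a(v)$ is as close to $a(u)>0$ as we wish if $p_1$ is large.

Let $v$ vanish for $|x|\geq R$, and let $\rho>0$ and $k>\rho(R+1)^3$. Put groups of $k$ particles in balls of diameter one, centered at the points of a cubic lattice with spacing $R+1$. Different groups do not interact. For large $N$ the cube of volume $N/\rho$ contains more than $N/k+1$ such balls. The fewer than $k$ particles left over go into one more ball, at a cost bounded independently of $N$. Hence $0\leq e(\rho)\leq E_k/k$, and letting $k\to\infty$ gives $e(\rho)=0$. \qed

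\medskip
\noindent{\it Proof of Theorem \ref{th3}}. Take $v_1=\omega^2u$ and $v_2=\omega w$ as in \eqref{v3}, with $\omega$ large. In view of Proposition \ref{p3}, only the energy bound is left to prove. Let $0\leq\beta\leq\bcr$ and $\epsilon>0$.

Replacing $\psi$ by the square root of the average of $\psi^2$ over rotations of $\R^3$ does not increase its energy. After a radial cutoff and normalization we get a compactly supported, rotation invariant function $\psi_\epsilon$ with $\int_{|\xi|>3}\psi_\epsilon^2\leq C\omega e^{-c\sqrt\omega}$. Its energy at coupling $\beta$ is at most $\epsilon+6\omega(\bcr-\beta)$.

For $4M$ particles, divided into $M$ groups of four, use the trial function
\[
\Theta(z_1,\dots,z_M)\prod_{m=1}^M\psi_\epsilon(\xi_m).
\]
Let $\bar v(z)$ be the sum of the sixteen interactions $\omega^2u$ between two groups whose centers differ by $z$, averaged over their relative coordinates with the weights $\psi_\epsilon^2$. Dropping the attraction between different groups, we bound the energy by the sum of the $M$ internal energies and one quarter of the energy of $\Theta$ for the pair potential $4\bar v$.

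The function $\bar v$ is nonnegative, radial and compactly supported. Two groups with $|z|>56$ interact only if one of them has $|\xi|>3$, so $\int_{|z|>56}\bar v\leq C\omega^3e^{-c\sqrt\omega}$. Taking $f=(1-56/|z|)_+$ in \eqref{scat}, we find $a(4\bar v)\leq57$ for large $\omega$, uniformly in $\epsilon$.

Let $\Theta$ be the Dirichlet ground state for $4\bar v$ in a cube smaller than the given one by a fixed margin. If the margin is wide enough, all particles stay in the given cube, and up to three leftover particles can be added at a bounded cost. The density of the centers tends to $\rho/4$. Applying Lemma \ref{dyson} and then letting $\epsilon\to0$, we get, for small $\rho$,
\[
e_\beta(\rho)\leq4\pi\,\frac{57}{64}\,\rho\,\big(1+C\rho^{1/3}\big)+\frac32\,\omega\,(\bcr-\beta).
\]
Since $a\geq48$ and $57/(64\cdot48)<1/50$, the theorem follows. \qed

\end{document}
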